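\documentclass[reqno]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsfonts,amssymb,amsthm,array}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ok}{{\bf k}}
\newcommand{\oh}{{\bf h}}
\newcommand{\am}{{\bf a}^-}
\newcommand{\ap}{{\bf a}^+}
\newcommand{\K}{\mathscr{K}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\rel}[1]{\langle #1\rangle}
\newcommand{\br}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{The 3D $K$ from reversal of words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
\vspace{0.2cm}
The solution of the 3D reflection equation found by Kuniba and Okado is an
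intertwiner $K$ of two representations of $A_q(\mathrm{Sp}_6)$.
We give an elementary proof of their theorem on its existence, uniqueness and
explicit form. The underlying Fock space is spanned by words in two operators
applied to the vacuum, and $K$ is constructed by reading the words backwards.
Its matrix elements then come from the $q$-binomial theorem.
No representation theory of quantum groups is required.
Polynomiality in $q$ and the piecewise linear formula at $q=0$
follow with little further work.

\section{Introduction}\label{sec:intro}

Factorized scattering of strings in three dimensions (3D) is governed by the
tetrahedron equation \cite{Z} in the bulk, and by the 3D reflection equation of
Isaev and Kulish \cite{IK} at a boundary.
Both have solutions coming from the quantized algebra of functions $A_q(G)$.
By a theorem of Soibelman \cite{So}, each reduced word in the Weyl group gives an
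irreducible $A_q(G)$ module, and reduced words for the same element give
equivalent modules. Kapranov and Voevodsky \cite{KV} saw that the intertwiner for
the cubic Coxeter relation solves the tetrahedron equation.
Kuniba and Okado \cite{KO} treated the quartic relation and obtained the boundary
operator, called the 3D $K$. Their main theorem \cite[Th.~3.4]{KO},
which is Theorem \ref{th:main} below, determines it explicitly.

Let us recall how this theorem has been approached.
In \cite{KO}, existence and uniqueness are taken from Soibelman's theory.
The formula is then found by solving four recursion relations drawn from the
sixteen intertwining relations. That the outcome satisfies the other twelve
is known from the abstract existence.
Kuniba and Maruyama \cite{KM} derived a different formula, again from the
existence and a chain of recursions.
On the structural side, Kuniba, Okado and Yamada \cite{KOY} extended an
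observation of Sergeev \cite{Se} and identified $K$ with the transition matrix
between the two PBW bases of $U_q^+(C_2)$, which are reversals of each other.
Uniform proofs of this identification, based on the general structure theory of
$U_q$ and $A_q$, are due to Saito \cite{Sa} and Tanisaki \cite{T}.
Saito's proof, the closest work to ours, lets the $q$-boson algebra
of Kashiwara \cite{Kas} act on the Fock space.

In this paper we turn the logic around and take reversal as the
{\em definition} of $K$. We write down two operators $e_1,e_2$ on the Fock space,
with vacuum $\Omega$, and define the parameter-free part of $K$ by
\begin{equation}\label{def}
\K\, e_{r_1}e_{r_2}\cdots e_{r_l}\Omega = e_{r_l}\cdots e_{r_2}e_{r_1}\Omega .
\end{equation}
This is consistent because the pairing of two words is a sum over matchings
weighted by their crossings, and a matching has the same crossings as its mirror
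image. The conservation law, the symmetry of the matrix and $\K^2=1$ are
evident from the construction. The intertwining relations reduce to a few
$q$-commutators, all computed in Appendix \ref{app}, and these
take the place of Soibelman's theorem.
Moreover $\K$ sends the basis vectors with empty third component
to products of two powers, which the $q$-binomial theorem expands.
One more expansion, used twice, gives the general matrix element.
We also obtain a short complete proof of the second main result
\cite[Th.~3.5]{KO}, whose proof is outlined there by a reduction to eight cases.
The passage from $K$ to the 3D reflection equation \cite[Sec.~3.6]{KO}, an
application of Schur's lemma to a ninefold tensor product,
is not part of either theorem, and we do not revisit it.

Several of the ideas are borrowed.
Our $e_1,e_2$ are modeled on the Chevalley generators as realized in
\cite{KOY,Sa}. That reversal preserves the standard bilinear form on $U_q^+$
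is well known \cite[Ch.~1]{L}, and so is the sum of squares argument in
Section \ref{sec:comb} \cite[Ch.~14]{L}.
The symmetries among the sixteen relations and the reduction formula
(\ref{reduce}) appear in \cite[Apps.~A, B]{KO}.
None of these is assumed. The only quoted result in our proofs is the
$q$-binomial theorem.

Section \ref{sec:state} states the theorems.
Section \ref{sec:con} proves existence and uniqueness, and
Section \ref{sec:mat} computes the matrix elements.
Section \ref{sec:comb} deals with $q=0$.

\section{The 3D $K$}\label{sec:state}

\subsection{Fock space}
We work over ${\mathbb C}(q)$ and put $(p)_n=\prod_{l=1}^n(1-p^l)$ and
\[
\br{i_1,\ldots,i_r}{j_1,\ldots,j_s}
=\frac{(q^2)_{i_1}\cdots(q^2)_{i_r}}{(q^2)_{j_1}\cdots(q^2)_{j_s}},
\qquad \qb{n}{r}=\br{n}{r,n-r}.
\]
A term containing such a symbol, or a matrix element, with a negative index
is understood to be zero.
Let $V=\mathcal{F}_{q^2}\otimes\mathcal{F}_{q}\otimes
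\mathcal{F}_{q^2}\otimes\mathcal{F}_{q}$ be the vector space with basis
$\ket{a,i,b,j}$ $(a,i,b,j\in\Z_{\ge0})$, and let $\Omega=\ket{0,0,0,0}$.
With $(q_1,q_2,q_3,q_4)=(q^2,q,q^2,q)$, the oscillators on the $p$-th component are
\[
\ap_p\ket{m}=\ket{m+1},\quad \am_p\ket{m}=(1-q_p^{2m})\ket{m-1},\quad
\oh_p\ket{m}=m\ket{m},\quad \ok_p=q_p^{\oh_p}.
\]
Thus $\ok_p{\bf a}^\pm_p=q_p^{\pm1}{\bf a}^\pm_p\ok_p$,
$\ap_p\am_p=1-\ok_p^2$ and $\am_p\ap_p=1-q_p^2\ok_p^2$.
We give $V$ the symmetric bilinear form $(\,,\,)$ for which the basis is
orthogonal and $\ket{a,i,b,j}$ has squared norm
\begin{equation}\label{norm}
N_{aibj}=(q^4)_a(q^2)_i(q^4)_b(q^2)_j .
\end{equation}
Denoting adjoints by $*$, we have $(\ap_p)^*=\am_p$ and $\ok_p^*=\ok_p$.

\subsection{Intertwining relation}
Fix signs $\varepsilon,\sigma,\rho$ and nonzero parameters
$\alpha_2,\alpha_3,\mu_2,\mu_3$. Consider the block diagonal matrices,
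with rows and columns labeled by $2,3,4,5$,
\begin{align*}
T_p&=(\rho)\oplus
\begin{pmatrix}\mu_3\am_p&\alpha_3\ok_p\\
-q^2\alpha_3^{-1}\ok_p&\mu_3^{-1}\ap_p\end{pmatrix}\oplus(\rho)
&&(p=1,3),\\
T_p&=\begin{pmatrix}\mu_2\am_p&\alpha_2\ok_p\\
-\varepsilon q\alpha_2^{-1}\ok_p&\varepsilon\mu_2^{-1}\ap_p\end{pmatrix}
\oplus
\begin{pmatrix}\varepsilon\mu_2\am_p&-\varepsilon\alpha_2\ok_p\\
q\alpha_2^{-1}\ok_p&\mu_2^{-1}\ap_p\end{pmatrix}
&&(p=2,4).
\end{align*}
In \cite{KO}, the representation $\pi_3$ sends the $6\times6$ matrix $(t_{rs})$
of generators of $A_q(\mathrm{Sp}_6)$ to the first matrix bordered by
$\rho$ on the diagonal, and $\pi_2$ sends it to the second bordered by $\sigma$.
The 3D $K$ is defined there as the operator on $V$ with
$\pi_{3232}(\Delta(f))K=K\pi_{3232}(\tilde\Delta(f))$ for all $f$, where
$\Delta$ is the iterated matrix coproduct and $\tilde\Delta$ is its opposite.
It is enough to impose this on the generators, and the border
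contributes nothing. So the condition is the entrywise equality
\begin{equation}\label{TK}
(T_1T_2T_3T_4)\,K=K\,(T_4T_3T_2T_1).
\end{equation}

\subsection{Statement of the results}
Write $K\ket{a,i,b,j}=\sum K^{cmdn}_{a\,i\,b\,j}\ket{c,m,d,n}$,
and likewise for other operators.

\begin{theorem}[{\cite[Th.~3.4]{KO}}]\label{th:main}
Equation (\ref{TK}) has exactly one solution with $K^{0000}_{0000}=1$. It is
\begin{equation}\label{par}
K^{cmdn}_{a\,i\,b\,j}=\varepsilon^{m+j}\mu_2^{2d-2b}(\rho\mu_3)^{m-i}\,
\K^{cmdn}_{a\,i\,b\,j},
\end{equation}
where $\K^{cmdn}_{a\,i\,b\,j}$ depends only on $q$ and vanishes unless
\begin{equation}\label{claw}
c+m+d=a+i+b,\qquad d+n-c=b+j-a.
\end{equation}
For indices obeying (\ref{claw}),
\begin{align}
\K^{cm0n}_{a\,i\,0\,j}&=\sum_{\lambda\ge0}(-1)^{m+\lambda}
\frac{(q^4)_{c+\lambda}}{(q^4)_c}\,q^{\phi_2}
\br{i,j}{\lambda,j-\lambda,m-\lambda,i-m+\lambda},\label{base}\\
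\K^{cmdn}_{a\,i\,b\,j}&=\frac{(q^4)_a}{(q^4)_c}
\sum_{\alpha,\beta,\gamma\ge0}\frac{(-1)^{\alpha+\gamma}}{(q^4)_{d-\beta}}\,q^{\phi_1}\,
\K^{a,\,i+b-\alpha-\beta-\gamma,\,0,\,j+b-\alpha-\beta-\gamma}
_{c,\,m+d-\alpha-\beta-\gamma,\,0,\,n+d-\alpha-\beta-\gamma}\nonumber\\
&\quad\times\br{b,d-\beta,i+b-\alpha-\beta,j+b-\alpha-\beta}
{\alpha,\beta,\gamma,m-\alpha,n-\alpha,b-\alpha-\beta,d-\beta-\gamma},\label{gen}
\end{align}
where the sums are finite and
\begin{align*}
\phi_1&=\alpha(\alpha+2d-2\beta-1)+(2\beta-d)(m+n+d)+\gamma(\gamma-1)-b(i+j+b),\\
\phi_2&=(a+c+1)(m+j-2\lambda)+m-j.
\end{align*}
\end{theorem}

\begin{theorem}[{\cite[Th.~3.5]{KO}}]\label{th:comb}
(i) Every $\K^{cmdn}_{a\,i\,b\,j}$ belongs to $\Z[q]$.

(ii) Its value at $q=0$ is $1$ if $(a,i,b,j)=(c',m',d',n')$ and $0$ otherwise, where
\begin{equation}\label{pl}
\begin{aligned}
c'&=\xi+c+m-n,& m'&=d-\xi+n-\min(c,d+\xi),\\
d'&=\min(c,d+\xi),\qquad& n'&=m+(d+\xi-c)_+,
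\end{aligned}
\end{equation}
with $\xi=(d-c+(n-m)_+)_+$ and $(y)_+=\max(y,0)$.
\end{theorem}

\section{Existence and uniqueness}\label{sec:con}

\subsection{Removal of parameters}
Set
\[
G_p=\begin{pmatrix}\am_p&\ok_p\\-q_p\ok_p&\ap_p\end{pmatrix},\qquad
L_p=\begin{cases}(1)\oplus G_p\oplus(1)&(p=1,3),\\
G_p\oplus G_p&(p=2,4).\end{cases}
\]
Let $C=\mathrm{diag}(1,\alpha_2,\rho\alpha_2\alpha_3,-\rho\alpha_2^2\alpha_3)$,
$E=\mathrm{diag}(1,\varepsilon,\varepsilon,1)$ and
$D=(\rho\mu_3)^{\oh_1+\oh_3}\mu_2^{\oh_2+\oh_4}$.
Then $(CD)T_p(CD)^{-1}$ equals $\rho L_p$ for $p=1,3$ and $EL_p$ for $p=2,4$.
Furthermore $E$ commutes with $L_3$, and
$EL_pE=\varepsilon^{\oh_p+1}L_p\,\varepsilon^{\oh_p}$ for $p=2,4$.
Hence the substitution
\begin{equation}\label{gauge}
K=D^{-1}\varepsilon^{\oh_2}\,\K\,\varepsilon^{\oh_4}D
\end{equation}
turns (\ref{TK}) into the parameter-free system
\begin{equation}\label{MK}
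\rel{rs}:\quad M_{rs}\K=\K\tM_{rs}\qquad(2\le r,s\le5),
\end{equation}
where $M=L_1L_2L_3L_4$ and $\tM=L_4L_3L_2L_1$.
Under (\ref{claw}) we have $a+b-c-d=m-i$ and $i+j-m-n=2d-2b$, so that
(\ref{gauge}) becomes (\ref{par}). From now on we deal only with (\ref{MK}).

\subsection{Reduction to six relations}\label{ss:six}
Each $L_p$ satisfies $L_p^t=\Lambda L_p\Lambda^{-1}$ with
$\Lambda=\mathrm{diag}(q^4,-q^3,q,-1)$, and
$((L_p)_{rs})^*=(L_p)_{7-s,7-r}$.
Entries of different $L_p$ commute. Therefore the pair $(M_{sr},\tM_{sr})$ is
a nonzero multiple of $(\tM_{rs},M_{rs})$, and
$(M_{rs})^*=\tM_{7-s,7-r}$.
It follows that {\em if $\K^2=1$ and $\K^*=\K$, then $\rel{rs}$ is equivalent to
$\rel{sr}$ and to $\rel{7-s,7-r}$}.
For such a $\K$ it suffices to check $rs=25,35,45,55,34,44$.

To write these out, note that $M=L_1P$ and $\tM=P'L_1$, where
$P=L_2L_3L_4$, and $P'$ is $P$ with the components $2$ and $4$ interchanged.
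Matrix multiplication gives
\begin{gather*}
P_{25}=H:=\ok_2\ok_3\ok_4,\qquad P_{55}=\ap_2\ap_4-q\ok_2\ap_3\ok_4,\\
\begin{pmatrix}P_{33}&P_{34}&P_{35}\\P_{43}&P_{44}&P_{45}\end{pmatrix}
=\begin{pmatrix}
\ap_2\am_3\ap_4-q\ok_2\ok_4&\ap_2\ok_3\am_4&\ap_2\ok_3\ok_4\\
-q^2\am_2\ok_3\ap_4&\am_2\ap_3\am_4-q\ok_2\ok_4&\am_2\ap_3\ok_4+\ok_2\ap_4
\end{pmatrix}.
\end{gather*}
We divide by $H$ on the right. Put $x_p=\ap_p\ok_p^{-1}$, so that
$x_p^*=q_p\am_p\ok_p^{-1}$, and
\[
u=q^{-1}x_2^*x_3+\ok_3^{-1}x_4,\quad
v=q^{-1}x_3x_4^*+\ok_3^{-1}x_2,\quad
w=q^{-2}x_2^*x_3x_4^*-q\ok_3^{-1}.
\]
The six pairs are then as follows. The table also defines $e_1,g,z,y_3,y_4$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c}
rs&\multicolumn{1}{c|}{M_{rs}H^{-1}}&\tM_{rs}H^{-1}\\ \hline
25&1&1\\
35&e_1=\am_1x_2+\ok_1u&x_4\\
45&g=\ap_1u-q^2\ok_1x_2&v\\
55&z=\ok_3^{-1}x_2x_4-qx_3&z\\
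34&y_3=q^{-1}\am_1x_2x_4^*+\ok_1w&y_3^*\\
44&y_4=\ap_1w-q\ok_1x_2x_4^*&y_4
\end{array}
\end{equation}

\subsection{Reversal of words}
Our two letters are $e_1$ and $e_2:=x_1$. Set
\[
[X,Y]_q=XY-q^{-2}YX,\qquad\theta=1-q^{-2},\qquad
(\kappa_{rs})=\begin{pmatrix}2&-2\\-2&4\end{pmatrix}.
\]
The following identities are verified in Appendix \ref{app}.

\begin{lemma}\label{le:id}
(i) $e_r^*e_s=q^{-\kappa_{rs}}e_se_r^*+\delta_{rs}(1-q^{\kappa_{rr}})$ for $r,s\in\{1,2\}$.

(ii) The operators $x_4$ and $v$ commute with $e_1$ and $e_2$, and
\[
x_4\Omega=e_1\Omega,\qquad
v\Omega=\frac{e_1e_2-q^2e_2e_1}{1-q^4}\,\Omega,\qquad
g=\frac{e_2e_1-q^2e_1e_2}{1-q^4}.
\]

(iii) We have
\[
[v,x_4]_q=[g,e_1]_q=\theta z,\qquad [x_4^*,e_1]_q=q\theta y_3,\qquad
[x_4^*,g]_q=[e_1^*,v]_q=q\theta y_4.
\]
\end{lemma}

Let $V_0$ be the span of the vectors $\ket{a,0,0,0}\propto e_2^a\Omega$.

\begin{lemma}\label{le:span}
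The space $V$ is generated from $V_0$ by $x_4$ and $v$.
It is spanned by the vectors $e_{r_1}\cdots e_{r_l}\Omega$.
\end{lemma}
\begin{proof}
The vector $x_4^jv^i\ket{a,0,0,0}$ is a nonzero multiple of $\ket{a,i,0,j}$.
Applying $\theta^{-1}[v,x_4]_q=\ok_3^{-1}x_2x_4-qx_3$, we reach every
$\ket{a,i,b,j}$ by induction on $b$.
The span of the $e_{r_1}\cdots e_{r_l}\Omega$ contains $V_0$, and it is stable under
$x_4$ and $v$ by Lemma \ref{le:id} (ii).
\end{proof}

\begin{proposition}\label{pr:K}
Formula (\ref{def}) defines a linear operator $\K$ on $V$ which satisfies
$\K^2=1$, $\K^*=\K$ and the conservation law (\ref{claw}).
The solutions of (\ref{MK}) are exactly its scalar multiples.
\end{proposition}
\begin{proof}
{\em Step 1: construction}.
Give $\ket{a,i,b,j}$ the weight $(i+2b+j,\,a+i+b)$.
Then $e_1$ and $e_2$ raise the weight by $(1,0)$ and $(0,1)$.
In particular $e_r^*\Omega=0$, and words of different lengths give orthogonal vectors.
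Moving $e_{r_1}^*,e_{r_2}^*,\ldots$ in turn to the right by Lemma \ref{le:id} (i), we get
\[
(e_{r_1}\cdots e_{r_l}\Omega,\;e_{s_1}\cdots e_{s_l}\Omega)
=\prod_{k=1}^l(1-q^{\kappa_{r_kr_k}})\;\sum_\tau\;
\prod_{k<k',\ \tau(k)>\tau(k')}q^{-\kappa_{r_kr_{k'}}},
\]
where $\tau$ runs over the permutations with $s_{\tau(k)}=r_k$ for all $k$.
Reversing both words replaces each matching $\tau$ by its mirror image, in which
the same pairs of letters cross. As $\kappa$ is symmetric, the pairing is unchanged.
So if a linear combination of words kills $\Omega$, the reversed combination
sends $\Omega$ to a vector orthogonal to $V$ (Lemma \ref{le:span}), that is, to zero.
Thus (\ref{def}) defines an isometric involution, and hence $\K^*=\K$.
It preserves the weight, which is equivalent to (\ref{claw}).

{\em Step 2: intertwining relations}.
Since $H$ acts on $\ket{a,i,b,j}$ by $q^{i+2b+j}$, it commutes with $\K$.
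This is $\rel{25}$. By Section \ref{ss:six}, it remains to show that conjugation by
$\K$ interchanges the two columns of (\ref{table}).

For a noncommutative polynomial $\varphi$ in $e_1,e_2$, let $\bar\varphi$ be
its reversal. Suppose that $X$ commutes with $e_1,e_2$ and $X\Omega=\varphi\Omega$.
Then for every word $\psi$,
\[
\K X\psi\Omega=\K\psi\varphi\Omega=\bar\varphi\bar\psi\Omega=\bar\varphi\,\K\psi\Omega,
\]
so $\K X\K=\bar\varphi$. By Lemma \ref{le:id} (ii), conjugation by $\K$ therefore gives
$x_4\leftrightarrow e_1$ and $v\leftrightarrow g$.
It also commutes with $*$. By Lemma \ref{le:id} (iii) it fixes $z$ and $y_4$, and
sends $y_3$ to $(q\theta)^{-1}[e_1^*,x_4]_q=y_3^*$.

{\em Step 3: uniqueness}.
If $\K'$ solves (\ref{MK}), then $\K\K'$ commutes with all the $\tM_{rs}$, hence with
$H,x_4,v,y_3^*,y_4$. So it preserves $V_0=\ker(H-1)$.
On $V_0$ the operators $y_3^*$ and $y_4$ act as $-q\ok_1$ and $-q\ap_1$.
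The first forces $\K\K'$ to be diagonal on $V_0$, and the second forces it to be
scalar there. By Lemma \ref{le:span} it is scalar on $V$.
\end{proof}

\begin{example}
Since $\ket{1,0,0,1}=e_2e_1\Omega$, we have
$\K\ket{1,0,0,1}=e_1e_2\Omega=(1-q^4)\ket{0,1,0,0}+q^2\ket{1,0,0,1}$.
\end{example}

\section{Matrix elements}\label{sec:mat}

We use the $q$-binomial theorem in its two standard forms \cite{KC}:
\begin{alignat}{2}
(X+Y)^l&=\sum_r\qb{l}{r}X^{l-r}Y^r&\qquad&\text{if }YX=q^2XY,\label{bin1}\\
\prod_{k=0}^{l-1}(X+q^{2k}Y)&=\sum_rq^{r(r-1)}\qb{l}{r}X^{l-r}Y^r
&&\text{if }YX=XY.\label{bin2}
\end{alignat}

\subsection{\mathversion{bold}The case $b=d=0$}
We have $\tM_{35}=\ok_2\ok_3\ap_4$ and $\tM_{45}=\ap_2\ok_4+\ok_2\ap_3\am_4$, so
$\tM_{35}^{\,j}\tM_{45}^{\,i}\ket{a,0,0,0}=q^{ij}\ket{a,i,0,j}$.
As $\K$ fixes $e_2^a\Omega$, it follows that
\begin{equation}\label{prod}
\K\ket{a,i,0,j}=q^{-ij}M_{35}^{\,j}M_{45}^{\,i}\ket{a,0,0,0},
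\end{equation}
where
\begin{align*}
M_{45}&=\ap_1\ok_2\ap_4-q^2\ok_1\ap_2\ok_3\ok_4+\ap_1\am_2\ap_3\ok_4,\\
M_{35}&=\ok_1\ok_2\ap_4+\am_1\ap_2\ok_3\ok_4+\ok_1\am_2\ap_3\ok_4.
\end{align*}
Neither operator contains $\am_3$, so the last terms may be dropped when we compute
the coefficient of $\ket{c,m,0,n}$. In each line the first two terms $X,Y$
(signs included) satisfy $YX=q^2XY$. By (\ref{bin1}), $M_{45}^{\,i}\ket{a,0,0,0}$ becomes
\[
\sum_\nu\qb{i}{\nu}(-1)^{i-\nu}q^{(2a+2+\nu)(i-\nu)}\ket{a+\nu,i-\nu,0,\nu},
\]
and the term $r=\lambda$ of $M_{35}^{\,j}$ sends $\ket{c+\lambda,m-\lambda,0,\nu}$ to
\[
\qb{j}{\lambda}\frac{(q^4)_{c+\lambda}}{(q^4)_c}\,
q^{\lambda\nu+(2c+m)(j-\lambda)}\ket{c,m,0,\nu+j-\lambda}.
\]
The two fit together when $a+\nu=c+\lambda$ and $i-\nu=m-\lambda$.
Then $-ij+\lambda\nu=-i(j-\lambda)-\lambda(m-\lambda)$, and the total exponent of $q$
in (\ref{prod}) is
\begin{multline*}
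(2c+m-i)(j-\lambda)+(2a+2+\nu-\lambda)(m-\lambda)\\
=(a+c)(j-\lambda)+(a+c+2)(m-\lambda)=\phi_2 .
\end{multline*}
This proves (\ref{base}).

\subsection{The general case}
By $\rel{55}$, $\K$ commutes with $W-U$, where $U=\ap_2\ap_4$ and
$W=q\ok_2\ap_3\ok_4$. From $WU=q^2UW$ we get
\[
W^{k+1}=q^{-2k}\bigl(W^kU+q^{2k}(W-U)W^k\bigr).
\]
Right multiplication by $U$ commutes with left multiplication by $W-U$,
so (\ref{bin2}) gives
$W^b=q^{-b(b-1)}\sum_rq^{r(r-1)}\qb{b}{r}(W-U)^rU^{b-r}$.
Since $W^b\ket{a,i,0,j}=q^{b(i+j+1)}\ket{a,i,b,j}$, we conclude that
\begin{equation}\label{vec}
\K\ket{a,i,b,j}=q^{-b(b+i+j)}\sum_rq^{r(r-1)}\qb{b}{r}
(W-U)^r\,\K\ket{a,i+b-r,0,j+b-r}.
\end{equation}
Expand $(W-U)^r=\sum_{\alpha+\beta=r}\qb{r}{\beta}(-U)^\alpha W^\beta$ by (\ref{bin1}),
and abbreviate
\[
(\bar m,\bar d,\bar n)=(m-\alpha,d-\beta,n-\alpha),\qquad
(\bar\imath,\bar\jmath)=(i+b-\alpha-\beta,\,j+b-\alpha-\beta).
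\]
As $U^\alpha W^\beta\ket{c,\bar m,\bar d,\bar n}
=q^{\beta(\bar m+\bar n+1)}\ket{c,m,d,n}$, we obtain
\begin{equation}\label{reduce}
\K^{cmdn}_{a\,i\,b\,j}=\sum_{\alpha,\beta}(-1)^\alpha
q^{\alpha(\alpha-1)+\beta(\beta+m+n)-b(b+i+j)}
\br{b}{\alpha,\beta,b-\alpha-\beta}
\K^{c\,\bar m\,\bar d\,\bar n}_{a\,\bar\imath\,0\,\bar\jmath}.
\end{equation}
Now turn the last matrix element upside down by $\K^*=\K$ and (\ref{norm}), and apply
(\ref{reduce}) again. This time the third upper index is $0$, so only a single
sum survives:
\begin{align*}
\K^{c\,\bar m\,\bar d\,\bar n}_{a\,\bar\imath\,0\,\bar\jmath}
&=\frac{(q^4)_a}{(q^4)_c(q^4)_{\bar d}}\br{\bar\imath,\bar\jmath}{\bar m,\bar n}
\K^{a\,\bar\imath\,0\,\bar\jmath}_{c\,\bar m\,\bar d\,\bar n},\\
\K^{a\,\bar\imath\,0\,\bar\jmath}_{c\,\bar m\,\bar d\,\bar n}
&=\sum_\gamma(-1)^\gamma q^{\gamma(\gamma-1)-\bar d(\bar d+\bar m+\bar n)}
\qb{\bar d}{\gamma}
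\K^{a,\,\bar\imath-\gamma,\,0,\,\bar\jmath-\gamma}
_{c,\,\bar m+\bar d-\gamma,\,0,\,\bar n+\bar d-\gamma}.
\end{align*}
Inserting these into (\ref{reduce}) yields (\ref{gen}), because
\[
\beta(\beta+m+n)-\bar d(\bar d+\bar m+\bar n)=2\alpha(d-\beta)+(2\beta-d)(m+n+d).
\]
The proof of Theorem \ref{th:main} is complete. \qed

\section{Polynomiality and combinatorial 3D $K$}\label{sec:comb}

\begin{proof}[Proof of Theorem \ref{th:comb}]
(i) By (\ref{prod}) and (\ref{vec}), the matrix elements lie in $\Z[q,q^{-1}]$.
Since $\K$ is an isometry,
\[
\sum_{c,m,d,n}N_{cmdn}\bigl(\K^{cmdn}_{a\,i\,b\,j}\bigr)^2=N_{aibj}.
\]
Let $q^l$ be the lowest power occurring in these finitely many matrix elements.
Every $N$ lies in $1+q\Z[q]$, so the left side begins with $q^{2l}$ times a
nonzero sum of squares of integers. Hence $l=0$.

(ii) We may now set $q=0$ in (\ref{MK}). The matrix $\mathcal{K}=\K|_{q=0}$ is a
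symmetric involution, so the claim is that
$\mathcal{K}\ket{c,m,d,n}=\ket{c',m',d',n'}$.
At $q=0$ we have $M_{55}=\ap_2\ap_4$ and $M_{44}M_{55}=\ap_1\ap_3$.
Thus $\mathcal{K}$ commutes with the translations by $(0,1,0,1)$ and $(1,0,1,0)$.
So does the map (\ref{pl}), as they leave $\xi$ unchanged.
We may therefore assume $\min(c,d)=\min(m,n)=0$.

At $q=0$, $M_{45}$ sends $\ket{c,0,0,n}$ to $\ket{c+1,0,0,n+1}$.
Also $\mathcal{K}$ fixes $\ket{c,0,0,0}$ and $\ket{0,0,0,n}$, because $\K$ fixes
$e_2^c\Omega$ and $e_1^n\Omega=x_4^n\Omega$.
Hence $\rel{45}$ shows that $\mathcal{K}$ acts by
\begin{alignat*}{2}
\ket{c,m,0,0}&=\tM_{45}^{\,m}\ket{c,0,0,0}&&\;\longmapsto\;\ket{c+m,0,0,m},\\
\ket{0,m,d,0}&=\tM_{45}^{\,m+d}\ket{0,0,0,d}&&\;\longmapsto\;\ket{m+d,0,0,m+2d},\\
\ket{0,0,d,n}&=\tM_{45}^{\,d}\ket{0,0,0,n+d}&&\;\longmapsto\;\ket{d,0,0,n+2d}.
\end{alignat*}
These agree with (\ref{pl}), where $\xi=0,\,d,\,d+n$ respectively.
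Read backwards, the three lines send the remaining vectors $\ket{c,0,0,n}$ to
\[
\ket{c-n,n,0,0},\qquad\ket{0,2c-n,n-c,0},\qquad\ket{0,0,c,n-2c}
\]
for $n\le c$, $c\le n\le2c$ and $2c\le n$ respectively.
This is (\ref{pl}) with $\xi=(n-c)_+$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{le:id}}\label{app}

The oscillator relations give $x_p^*x_p=\ok_p^{-2}-q_p^2$ and
$x_px_p^*=q_p^2(\ok_p^{-2}-1)$. In particular
$[x_2^*,x_2]_q=[x_4^*,x_4]_q=1-q^2=-q^2\theta$. They also give
\begin{equation}\label{zero}
[\ap_1,\ok_1]_q=[\ok_1,\am_1]_q=[x_3^*,\ok_3^{-1}]_q=[\ok_3^{-1},x_3]_q=0.
\end{equation}
Whenever we take the $q$-commutator of two binomials below, two of the four terms
vanish by (\ref{zero}), and we write only the other two.

\smallskip
(i) The case $r=s=2$ is read off from $x_1^*x_1$ and $x_1x_1^*$.
We have $x_1^*X=q^2Xx_1^*$ for $X=\am_1$ and $X=\ok_1$. This gives $(r,s)=(2,1)$,
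and its adjoint is $(r,s)=(1,2)$. For $r=s=1$,
\begin{align*}
[u^*,u]_q&=q^{-2}x_2x_2^*(\ok_3^{-2}-q^4)-x_2^*x_2(\ok_3^{-2}-1)+(1-q^2)\ok_3^{-2}
=x_2^*x_2-q^2x_2x_2^*,\\
[e_1^*,e_1]_q&=(1-\ok_1^2)x_2^*x_2-(q^{-2}-q^2\ok_1^2)x_2x_2^*+\ok_1^2[u^*,u]_q
=1-q^2.
\end{align*}

\smallskip
(ii) The operators $x_4$ and $v$ do not involve the first component, and they
visibly commute with $x_2$. They commute with $u$ as well. This is visible for $x_4$, and
\[
vu-uv=q^{-1}x_3\ok_3^{-1}\bigl([x_4^*,x_4]_q-[x_2^*,x_2]_q\bigr)=0.
\]
Hence they commute with $e_1$ and $e_2$. Clearly $e_1\Omega=x_4\Omega$ and
$v\Omega=x_2\Omega$. Finally
\[
e_1e_2=(\ok_1^{-1}-q^4\ok_1)x_2+q^2\ap_1u,\qquad
e_2e_1=q^2(\ok_1^{-1}-\ok_1)x_2+\ap_1u,
\]
so $e_1e_2-q^2e_2e_1=(1-q^4)\ok_1^{-1}x_2$ and $e_2e_1-q^2e_1e_2=(1-q^4)g$.

\smallskip
(iii) The value of $[x_p^*,x_p]_q$ for $p=2,4$ gives at once
\[
[v,x_4]_q=[u,x_2]_q=\theta z,\qquad [x_4^*,u]_q=[x_2^*,v]_q=q\theta w.
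\]
In addition,
$[u^*,v]_q=x_2x_4^*\bigl(q^{-2}[x_3^*,x_3]_q+\theta\ok_3^{-2}\bigr)=-q^2\theta x_2x_4^*$.
Therefore
\begin{align*}
[g,e_1]_q&=(1-\ok_1^2)ux_2-(q^{-2}-q^2\ok_1^2)x_2u-q^2\ok_1^2[x_2,u]_q
=[u,x_2]_q=\theta z,\\
[x_4^*,e_1]_q&=\theta\am_1x_2x_4^*+\ok_1[x_4^*,u]_q=q\theta y_3,\\
[x_4^*,g]_q&=\ap_1[x_4^*,u]_q-q^2\theta\ok_1x_2x_4^*=q\theta y_4,\\
[e_1^*,v]_q&=\ap_1[x_2^*,v]_q+\ok_1[u^*,v]_q=q\theta y_4.
\end{align*}
This proves the lemma. \qed

\end{document}
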